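\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\def\R{{\mathbb R}}
\def\WW{{\cal W}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}

\title{Positive supports of polynomials are finitely forcible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every symmetric real polynomial $p$ in two variables,
the graphon $\one_{p(x,y)\ge0}$ is determined by finitely many subgraph
densities among all bounded symmetric kernels. Lov\'asz and Szegedy proved
this for monotone polynomials and conjectured it in general. The proof
applies to every symmetric semialgebraic subset of the unit square whose
boundary contains no axis-parallel segment inside the square.
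\end{abstract}

\tableofcontents

\section{Introduction}

Write $\WW$ for the space of bounded symmetric measurable functions on
$[0,1]^2$, called {\it graphons}, and $\WW_0$ for those with values in
$[0,1]$. The {\it density} of a simple graph $F$ in $W\in\WW$ is
\[
t(F,W)=\int_{[0,1]^{V(F)}}\prod_{ij\in E(F)}W(x_i,x_j)\,dx .
\]
Graphons in which all densities agree are {\it weakly isomorphic}. We call
$W$ {\it finitely forcible in $\WW$} if finitely many of its densities
determine it in $\WW$ up to weak isomorphism. For $W\in\WW_0$ this implies
that the convergence of a graph sequence to $W$ can be tested on finitely
many subgraphs.

The first examples come from Tur\'an's theorem and from quasirandom graphs
\cite{CGW}. Lov\'asz and S\'os \cite{LSos} showed that all stepfunctions in
$\WW_0$ are finitely forcible in $\WW_0$. Lov\'asz and Szegedy \cite{LSz}
found the first examples that are not stepfunctions. Their Theorem~5.1 says
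that $\one_{p(x,y)\ge0}$ is finitely forcible in $\WW$ if the symmetric
polynomial $p$ is monotone decreasing on $[0,1]^2$. They noted that a few
other polynomials can be handled individually, and conjectured
\cite[Conjecture~2]{LSz} that monotonicity is not needed. We prove this
conjecture.

\begin{theorem}\label{POLY}
For every symmetric real polynomial $p$ in two variables, the graphon
$\one_{p(x,y)\ge0}$ is finitely forcible in $\WW$.
\end{theorem}

Examples include discs centered on the diagonal, the band $|x-y|\le r$, and
the graphon joining points of the circle $\R/\mathbb Z$ at distance at most
$r<1/2$. The last is given by $p=((x-y)^2-r^2)((x-y)^2-(1-r)^2)$. The
boundary may also be pieced together from different algebraic curves:

\begin{theorem}\label{MAIN}
Let $A\subseteq[0,1]^2$ be a symmetric semialgebraic set whose boundary
contains no axis-parallel segment in $(0,1)^2$. Let
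$\sigma:[0,1]\to\{\pm1\}$ have finitely many sign changes. Then the graphon
$W$ defined by
\[
2W(x,y)-1=\sigma(x)\sigma(y)\bigl(2\cdot\one_A(x,y)-1\bigr)
\]
is finitely forcible in $\WW$.
\end{theorem}

To deduce Theorem \ref{POLY} for $p\ne0$, write $p=v(x)v(y)p_1(x,y)$, where
$p_1$ has no nonconstant factor in a single variable. Then take
$A=\{p_1\ge0\}$ and let $\sigma$ be the sign of $v$. For $p=0$ take
$A=[0,1]^2$ and $\sigma=1$.

Much has been learned about finite forcibility since \cite{LSz}. Cooper,
Kr\'al' and Martins \cite{CKM} showed that every graphon in $\WW_0$ is a part
of a finitely forcible one. Kr\'al', L.~M.~Lov\'asz, Noel and Sosnovec
\cite{KLNS} made the measure of this part arbitrarily close to $1$. These
constructions rely on auxiliary parts, which we are not free to add. Zhang
\cite{Zh} recently forced nonconstant analytic graphons, using an algebraic
relation between degrees and codegrees. For permutons, Glebov, Grzesik,
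Klimo\v sov\'a and Kr\'al' \cite{GGKK} proved that a piecewise polynomial
distribution function implies finite forcibility. We use their idea of
forcing a continuous function to satisfy a polynomial equation, and then
selecting the right branch by approximation.

In the monotone case, the densities of complete bipartite graphs are, up to
constant factors, the moments of the set $\{p\ge0\}$. The proof in \cite{LSz}
recovers the set from these by Stokes' Theorem (see \cite{LP} for the general
moment problem). Without monotonicity the coordinate $x$ is not directly
accessible, and in the circle example it has no invariant meaning at all.

We work instead with the metric space of rows $W(x,\cdot)$, which consists of
finitely many arcs and points. Let $U$ share many densities with $W$. In
Section \ref{COORD} we assign a coordinate to a single row of $U$, and locate
further rows by measuring distances. In Section \ref{ARC} we show that an arc
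of rows of $U$ has no gaps and cannot stop at a generic point. The tool is a
differential operator that reduces integrals to boundary terms, as in
Batenkov's work on moments of piecewise $D$-finite functions \cite{Bat}. In
Section \ref{GLOBAL} we continue the arcs to their ends, and check that this
accounts for all of $U$.

\section{Preliminaries}

\subsection{Rows and density functions}

Let $U$ be a $0/1$ valued graphon. Let $\mu=\mu_U$ be the distribution of the
row $U(x,\cdot)$ in $L_1[0,1]$, let $T(U)$ be its support, and let $d$ be the
$L_1$ distance. Up to weak isomorphism, $U$ is a kernel on the probability
space $(T(U),\mu)$ \cite[Section~3]{LSzTop}. Thus each $\xi\in T(U)$ is also
a $0/1$ function $\xi(u)=U(\xi,u)$, defined for almost all $u\in T(U)$.

Take a simple graph with $m$ pairwise nonadjacent labeled nodes. Placing rows
at these nodes and integrating over the others gives a function on $T(U)^m$.
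Linear combinations of such expressions are called {\it density functions}.
The value of a density function $F$ in $U$ is denoted by $F_U$.

Density functions form an algebra. It contains the degree $\int\xi$ and the
distance $d(\xi,\eta)=\int(\xi+\eta-2\xi\eta)$. If $u$ and $\xi$ are two
variables of $F$, then $\int F\,d\mu(u)$ and $\int\xi(u)F\,d\mu(u)$ are
density functions too. Changing one edge at a time gives
\begin{equation}\label{LIP}
|F_U(\xi_1,\dots,\xi_m)-F_W(\eta_1,\dots,\eta_m)|
\le C_F\Bigl(\|U-W\|_1+\sum_i\|\xi_i-\eta_i\|_1\Bigr).
\end{equation}

\subsection{Semialgebraic functions}

We use standard semialgebraic geometry \cite{BCR}. A {\it Nash} function is
an analytic semialgebraic function. Hardt's theorem says that a semialgebraic
family of sets is topologically a product over each cell of a suitable finite
semialgebraic partition of the parameter space.

A polynomial equation $Q(y,\theta)=0$ for a real quantity $\theta$ will always
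be taken squarefree. By its {\it discriminant} $\Delta(y)$ we mean the product
of the leading coefficient and the usual discriminant in $\theta$. This is a
nonzero polynomial. Two facts will be used repeatedly.
\begin{itemize}
\item[(D)] A semialgebraic subset of $\R^m$ of dimension less than $m$ lies in
the zero set of a nonzero polynomial.
\item[(R)] Near a zero $(y,\theta)$ of $Q$ with $\Delta(y)\ne0$, the equation
$Q=0$ determines $\theta$ from $y$. Hence two continuous roots, over a
connected set on which $\Delta\ne0$, agree everywhere or nowhere.
\end{itemize}

\subsection{The rows of $W$}

From now on, $W$ is as in Theorem \ref{MAIN}.

\begin{lemma}\label{ROWS}
The space $T(W)$ is the disjoint union of a finite set $R$ and finitely many
open subsets, called arcs, with the following properties.

{\rm(a)} Each arc is homeomorphic to a bounded open interval, on which the rows
depend semialgebraically. In this coordinate $\mu$ has a positive Nash density,
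and $d(y,y')\le|y-y'|$, with equality in a neighborhood of each point.

{\rm(b)} Call two arcs adjacent if for some $\xi$ in the closure of one, $\xi$
or $1-\xi$ is in the closure of the other. This graph on the arcs is connected.

{\rm(c)} After replacing $W$ by $1-W$ if necessary, there is a function
$\sigma:T(W)\to\{\pm1\}$ with $2\xi(u)-1=\sigma(\xi)\sigma(u)$ for all
$\xi\in T(W)$ and almost all $u\in R$.
\end{lemma}

\begin{proof}
(a) Choose a semialgebraic set of representatives for equality of rows. Split
it into points and open intervals on which the jumps of the row occur at
distinct Nash functions $f_j$, each constant or with nonvanishing derivative,
and the values between the jumps do not change. Locally
$d(y,y')=\sum_j|f_j(y)-f_j(y')|$, so a suitable sum $\sum_j\pm f_j$ is the
required coordinate. Delete the finitely many points at which $\mu$ has no
Nash density, or whose row is a limit row at the end of an interval. The
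remaining intervals are open in $T(W)$.

(b) By the assumption on the boundary, $x\mapsto\one_A(x,\cdot)$ is a
continuous map $(0,1)\to L_1$. So $T(W)$ becomes connected when complementary
rows are identified.

(c) An atom of $\mu$ comes from intervals of values $x$ on which the row
$\one_A(x,\cdot)$ does not change. A jump of such a row would give an
axis-parallel boundary segment, so the row is $0$ or $1$ almost everywhere. By
symmetry only one of these cases occurs, and we may assume it is the second.
Then $2W(x,u)-1=\sigma(x)\sigma(u)$ for almost all $x$ and almost all $u$ whose
row is in $R$. If $\mu(R)>0$, this shows that $\sigma(x)$ is determined by the
row of $x$, and the formula extends to $T(W)$ by continuity. If $\mu(R)=0$
there is nothing to prove.
\end{proof}

Let $\Lambda$ be the union of the arcs, placed in $\R$ with disjoint closures.
We regard $T(W)=\Lambda\cup R$ as a semialgebraic set of dimension at most $1$.
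A subinterval of an arc is {\it straight} if $d(y,y')=|y-y'|$ for all its
points. For a closed interval it suffices to check this at the endpoints.

\subsection{A sequence of competitors}

Suppose that Theorem \ref{MAIN} fails. Then there are $U_n\in\WW$, not weakly
isomorphic to $W$, in which all simple graphs with at most $n$ nodes have the
same density as in $W$. We will show that this is impossible for large $n$.

Every row of $W$ has a bounded number of jumps. So for large $m$, no $m$ rows
realize all $2^m$ adjacency patterns on sets of positive measure. Thus the
integrand of a certain signed complete bipartite graph, with factors $W$ and
$1-W$, vanishes almost everywhere. By \cite[Lemmas 3.4 and 4.1]{LSz}, this
property is forced in $\WW$ by finitely many densities, and it implies that the
graphon is $0/1$ valued. By \cite[Theorem~4.1]{LSzTop}, it also implies that
the space of rows is compact. So we may assume that $U_n$ is $0/1$ valued and
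$T(U_n)$ is compact. By \cite{LSos}, $W$ is then not a stepfunction, and so
$\Lambda\ne\emptyset$.

Convergence of densities implies convergence in the cut distance \cite{BCLSV}.
After rearranging $U_n$, we therefore have
\[
\|U_n-W\|_1=\int(U_n-W)(1-2W)\to0 .
\]
In particular, every point of $T(W)$ is an $L_1$ limit of points of $T(U_n)$.
Also, if a density function $F$ vanishes identically in $W$, then it vanishes
identically in $U_n$ for large $n$. Indeed, $\int F^2$ is a linear combination
of densities, and $F_{U_n}$ is continuous.

\section{Coordinates}\label{COORD}

\subsection{Seeds}

A {\it seeded function} is an expression $\sum_jx^jF_j(o,y_1,\dots,y_m)$, where
the $F_j$ are density functions and $x$ is a real variable. The pair $(x,o)$ is
the {\it seed}. In $W$ we always take $x\in\Lambda$ and let $o$ be the row with
coordinate $x$. An {\it identity} is a seeded function that vanishes in $W$ for
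all $x\in\Lambda$ and all $y_i\in T(W)$.

Even if no density function distinguishes the points of an arc, we can give one
row of $U_n$ a coordinate that is consistent with any finite set of identities.

\begin{lemma}\label{SEED}
For every finite set of identities and every finite set $X$, there are
$x_0\in\Lambda\setminus X$, numbers $x_n\to x_0$, and rows $o_n\in T(U_n)$
tending to the row $x_0$, such that for large $n$ these identities hold in
$U_n$ with the seed $(x_n,o_n)$.
\end{lemma}

\begin{proof}
Square the identities, integrate over the $y_i$, and add. It suffices to
satisfy the resulting identity $\sum_jx^j\phi_j(o)=0$. Put $\phi=(\phi_j)$ and
$\Lambda'=\Lambda\setminus X$. Let $Y$ and $Z$ be the real Zariski closures of
$\phi_W(T(W))$ and of the graph $\{(x,\phi_W(x)):x\in\Lambda'\}$, respectively.

Let $Y_1$ be an irreducible component of the Zariski closure of
$\phi_W(\Lambda')$. Since $T(W)\setminus\Lambda'$ is finite, $Y_1$ is also a
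component of $Y$. Some component $Z_1$ of $Z$ projects onto a Zariski dense
subset of $Y_1$. The points of the graph in $Z_1$ are Zariski dense in $Z_1$.
So we can choose one, say $(x_0,\phi_W(x_0))$, at which $Z_1\to Y_1$ is a
submersion of manifolds, and whose image lies on no other component of $Y$.

Take any $o_n\in T(U_n)$ tending to the row $x_0$. The finitely many equations
of $Y$ hold on $\phi_{U_n}(T(U_n))$ for large $n$, and
$\phi_{U_n}(o_n)\to\phi_W(x_0)$ by \eqref{LIP}. Hence $\phi_{U_n}(o_n)$ lies in
$Y_1$, and it lifts to a point $(x_n,\phi_{U_n}(o_n))\in Z_1$ with $x_n\to x_0$.
The polynomial $\sum_jx^j\phi_j$ vanishes on $Z$, and so at this point.
\end{proof}

\subsection{Frames}

\begin{definition}
A {\it pattern} of length $k$ is a list $E$ of $k$ pairs from $\{0,\dots,k\}$.
For a tuple of rows $z=(z_1,\dots,z_k)$ put $z_0=o$ and
\[
D(z)=\bigl(d(z_i,z_j)\bigr)_{ij\in E},\qquad \pi=(x,D(z))\in\R^{k+1}.
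\]
We call $z\in\Lambda^k$ a {\it frame at $x$} if $(x,z)\mapsto\pi$ is a local
Nash diffeomorphism at $(x,z)$. Given a seed $(x,o)$ in $U$, a tuple
$z'\in T(U)^k$ is a {\it copy} of $z$ if $D(z')=D(z)$. The frame {\it sees} $y$
if $z_k$ and $y$ are distinct interior points of a straight interval.
\end{definition}

Being a frame and seeing $y$ are open conditions. If $z$ sees $y$, then $(z,y)$
is a frame, the new distance being $d(z_k,y)$. Call an end of an arc
{\it straight} if some interval reaching it is straight, and {\it bent}
otherwise.

\begin{lemma}\label{FRAMES}
{\rm(a)} Every $y$ close enough to a bent end is the last point of a frame of
length $3$, at any $x$. Its other points lie on the same arc, are farther from
the end than $y$, and tend to the end as $y$ does.

{\rm(b)} There is a $k_0$ such that for all but finitely many $x\in\Lambda$,
every $y\in\Lambda$ is the last point of a frame at $x$ of length at most $k_0$.
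\end{lemma}

\begin{proof}
(a) Suppose the end is on the right, and let $[\ell(y),y]$ be the maximal
straight interval ending at $y$. Then $\ell(y)<y$, and $\ell(y)$ increases to
the end as $y$ does. Since $\ell$ is semialgebraic, near the end it is Nash and
$\ell'\ne1$. The function $d(y'',y)$ is Nash on a band
$\ell_1(y)<y''<\ell(y)$.

Suppose that $(\partial_1+\partial_2)d=0$ on this band. Then $y-y''-d(y'',y)$
is constant along lines of slope $1$ in the band. These lines cross the curve
$y''=\ell(y)$, where the function is $0$. So it vanishes at points of the band,
contrary to the definition of $\ell$.

Hence for every $y$ near the end there are $y''<\ell(y)$, arbitrarily close to
$\ell(y)$, with $(\partial_1+\partial_2)d(y'',y)\ne0$. Take $y'$ slightly larger
than $\ell(y)$. Near $(y'',y',y)$ the three distances are $y'-y''$, $y-y'$ and
$d(y'',y)$, and their Jacobian is invertible.

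(b) Say that $y$ {\it follows} $y'$ if $d$ is Nash near $(y',y)$ and
$\partial_2d(y',y)\ne0$. We can then append $y$ to a frame ending at $y'$, or
start a frame with $y$ if $y'=x$. Points near a straight end follow a fixed
point, and bent ends are covered by (a). Within a compact subinterval of an arc
we can get anywhere in a bounded number of steps. It remains to make the first
step and to pass between arcs.

If $\xi$ is in the closure of an arc $I$, then $d(\xi,\cdot)$ and
$d(1-\xi,\cdot)=1-d(\xi,\cdot)$ are nonconstant on $I$. So $I$ has a compact
subinterval on which $d(\xi',\cdot)$ is nonconstant for all $\xi'$ near $\xi$ or
$1-\xi$. With finitely many exceptions $\xi'\in\Lambda$, the function $d$ is
Nash near $(\xi',y)$ for all but finitely many $y$, and then some point of this
subinterval follows $\xi'$. This lets us pass between adjacent arcs. By
compactness, it also takes all but finitely many $x$ into a fixed compact subset
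of $\Lambda$ in one step. Now apply Lemma \ref{ROWS}(b).
\end{proof}

\section{Forcing an arc}\label{ARC}

In this section we fix a pattern of length $k$ and construct finitely many
identities. For a tuple $z$, the {\it height} of a row $u$ is $s(u)=d(z_k,u)$.
All polynomials below depend on $\pi$ as well; we often omit this argument.

\subsection{Order}

Put $e(u,v)=d(u,v)-s(v)+s(u)\ge0$, and write $u\preceq v$ if $e(u,v)=0$. This is
a closed partial order, along which the height increases strictly. Its indicator
is not continuous, but a suitable multiple of it is a seeded function.

\begin{lemma}\label{ORDER}
There is a polynomial $P(\pi,a,b,e)\ge0$ such that
\begin{equation}\label{EQP}
e(u,v)\,P\bigl(\pi,s(u),s(v),e(u,v)\bigr)=0
\end{equation}
is an identity, and neither $P(\pi,a,b,0)$ nor $P(\pi,a,a,e)$ is the zero
polynomial.
\end{lemma}

\begin{proof}
The points $(\pi,s(u),s(v),e(u,v))$ arising in $W$ form a set of dimension at
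most $k+3$ in $\R^{k+4}$. Its part in the hyperplane $a=b$ has dimension at most
$k+2$, since for fixed $z$ only finitely many level sets of $s$ are infinite.
The Zariski closure of the other part has no component in this hyperplane. So
the Zariski closure of the whole set does not contain the hyperplane. Take a
polynomial vanishing on the set but not on the hyperplane, remove its factors
$e$, and square it.
\end{proof}

Put $q(a,b)=P(a,b,0)$. Wherever \eqref{EQP} holds, we have
\[
\chi(u,v):=P\bigl(s(u),s(v),e(u,v)\bigr)=q(s(u),s(v))\,\one_{u\preceq v}.
\]
Also write $P(a,a,e)=e^jP_1(a,e)$, where $P_1(a,0)$ is a nonzero polynomial.

\subsection{Integration}

Integrals of semialgebraic functions are usually transcendental. We avoid this
by using weights in the range of a differential operator
$L=\sum_{j=0}^r\ell_j(\pi,\tau)\partial_\tau^j$. Let $L^*$ be its formal
adjoint. If $L^*\rho=0$, then integration by parts gives
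\begin{equation}\label{PARTS}
\int_\alpha^\beta\rho\,Lg\,d\tau=\Bigl[\sum_{j<r}B_jg^{(j)}\Bigr]_\alpha^\beta,
\qquad B_{r-1}=\ell_r\rho ,
\end{equation}
where the $B_j$ are linear in $\rho$ and its derivatives.

\begin{lemma}\label{INT}
For every $M$ there is a nonzero operator $L$ with polynomial coefficients that
has the following properties in $W$. Let $h$ be a polynomial of degree at most
$M$ in $\pi$ and the distances between $z_k,v_1,\dots,v_m,u$, possibly
multiplied by $v_1(u)$.

{\rm(a)} For every polynomial $g(\tau)$, the integral
$\int h\cdot(Lg)(s(u))\,d\mu(u)$ is a semialgebraic function of
$x,z,v_1,\dots,v_m$.

{\rm(b)} There is a nonzero polynomial $\Gamma_h(\pi,a_1,\dots,a_m,\tau)$ such
that this integral is $0$ whenever $g$ is a multiple of
$\Gamma_h(\pi,s(v_1),\dots,s(v_m),\cdot)$.

{\rm(c)} If the frame $z$ sees $y$, and $\rho(\tau)$ is the density of $\mu$ near
$y$ in the coordinate $\tau=s(u)$, then $L^*(\tau^i\rho)=0$ for $i\le M$.
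\end{lemma}

\begin{proof}
We integrate over the original variable $u\in[0,1]$. Let $f_j(u)$ be
semialgebraic functions listing the jumps of the row of $u$. Its distance from a
row $\xi$ is piecewise of the form $C+B(u)$. Here $B$ is one of finitely many
signed sums of the $f_j$, and $C$ is one of finitely many semialgebraic
functions of $\xi$. Thus our integral is a sum of boundedly many terms
\[
\int_J f(u)\,(Lg)(C+B(u))\,du ,
\]
with semialgebraic coefficients. In each term $f$ is a monomial of degree at
most $M$ in the $f_j$, the interval $J$ has semialgebraic endpoints, and $C$ is
one of finitely many functions of $z_k$. We may assume that on $J$ the $f_j$ are
Nash, and $B$ is constant or has nonvanishing derivative.

For given $z$, the terms with constant $B$ involve finitely many values $C+B$.
By (D), some polynomial $\lambda(\pi,\tau)\ne0$ vanishes at all of these. The
other terms have the form $\int_\alpha^\beta\rho(\tau-C)Lg\,d\tau$, with $\rho$
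from a fixed finite list of Nash functions. By (D) again, all the functions
$\theta=\lambda(\pi,\tau)\rho(\tau-C)$ satisfy one equation
$Q(\pi,\tau,\theta)=0$.

The roots of $Q$ and their $\tau$-derivatives lie in a finite extension of
$\R(\pi,\tau)$. So some nonzero operator $L_1^*$ with polynomial coefficients
annihilates all the roots. After multiplying it on the left by the discriminant
of $Q$, it annihilates each $\theta$ for every value of $\pi$. Put
$L=\lambda L_1$. Then the terms with constant $B$ vanish, and \eqref{PARTS}
applies to the others. This proves (a). It also proves (c), because $\tau^i\rho$
there is piecewise a linear combination of the functions $\rho(\tau-C)$.

By (D), some polynomial in $\pi,s(v_1),\dots,s(v_m),\tau$ is nonzero and vanishes
at all the endpoints $\tau=\alpha,\beta$. The $B_j$ grow at most like a fixed
negative power of the distance to the endpoint, since the list of functions
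$\rho$ is finite. So a high power of this polynomial satisfies (b).
\end{proof}

We fix $L$ for $M=2\deg P+2$, with $\ell_r\ne0$. Let
\[
h_1=\chi(w,u),\qquad h_2=\chi(w,u)\chi(u,v),\qquad
\Gamma(a,b,\tau)=(\tau-a)^r\,\Gamma_{h_1}(a,\tau)\,\Gamma_{h_2}(a,b,\tau),
\]
where $a$ stands for $s(w)$ and $b$ for $s(v)$.

For $\psi$ in the span of $L1,L\tau,\dots,L\tau^r$, consider the measure
\[
d\omega(\zeta)=\chi(w,\zeta)\chi(\zeta,v)\psi(s(\zeta))\,d\mu(\zeta)
\]
and the seeded functions
\begin{align*}
F_1&=\int d(u,\zeta)\,d\omega, &
F_2&=\int(s(u)-s(\zeta))\,d(u,\zeta)\,d\omega,\\
F_3&=\int\bigl(d(u,\zeta)^2-(s(u)-s(\zeta))^2\bigr)\,d\omega, &
G&=\int\xi(\zeta)\,d(u,\zeta)\,d\omega .
\end{align*}
They are linear in $\psi$, and semialgebraic in $W$ by Lemma \ref{INT}(a). The
{\it test functions} are $d(w,u)$, $d(u,v)$, and $F_1,F_2,F_3$ for
$\psi=L\tau^i$, $0\le i\le r$. By (D), each test function $F$ satisfies a
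nontrivial identity
\begin{equation}\label{EQTEST}
Q\bigl(\pi,s(w),s(v),s(u),F\bigr)=0 .
\end{equation}
Write the product of their discriminants as
$\Delta(a,b,\tau)=(b-\tau)^j\Delta_1(a,b,\tau)$, where $\Delta_1(a,\tau,\tau)$
is a nonzero polynomial.

\begin{definition}
The pair $(\pi,\tau)$ is {\it regular} if $\ell_r(\tau)P_1(\tau,0)\ne0$ and
none of
\[
q(\cdot,\tau),\qquad q(\tau,\cdot),\qquad \Gamma(\cdot,\cdot,\tau),\qquad
\Delta_1(\cdot,\tau,\tau)
\]
is the zero polynomial. Regular pairs form a nonempty Zariski open set.
\end{definition}

In the rest of this section, $U$ is one of the $U_n$, with a seed $(x,o)$ for
which \eqref{EQP} and \eqref{EQTEST} hold. Further, $z$ is a frame at $x$ that
sees $y$, and $z'$ is a copy of $z$. Heights in $U$ are measured from $z'_k$. We
orient the arc so that $z_k<y$, and put $b_0=s(y)$.

\subsection{Excluding gaps}

A {\it window} at $y$ is a pair $w<y<v$ on the arc such that
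\begin{itemize}
\item all rows within distance $v-w$ of $w$ are seen by $z$ and lie to the right
of $z_k$;
\item some $\psi$ is positive on $[s(w),s(v)]$;
\item $q(s(w),b_0)\,q(b_0,s(v))\,\Delta(s(w),s(v),b_0)\ne0$.
\end{itemize}
These conditions are open. The first implies that
$\{u:w\preceq u\preceq v\}$ is the interval $[w,v]$. If $(\pi,b_0)$ is regular,
then windows exist. Indeed, take $\psi=\pm L(\tau-b_0)^r$, take $w$ close to $y$
with
\begin{equation}\label{CHOOSEW}
q(s(w),b_0)\,\Delta_1(s(w),b_0,b_0)\ne0,
\end{equation}
and then take any $v>y$ close enough to $y$.

Let $w',y',v'\in T(U)$ have the same heights as $w,y,v$. We say that the tests
are {\it correct} at $u'\in T(U)$ if each test function has the same value at
$(z',w',v',u')$ as at $(z,w,v,u)$, where $u\in(w,v)$ has the same height as $u'$.

\begin{lemma}\label{GAPS}
Let $w,v$ be a window at $y$. Let $I=(b_0-\eta,b_0+\eta)\subseteq(s(w),s(v))$ be
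an interval on which $q(s(w),\tau)q(\tau,s(v))>0$. Suppose that the tests are
correct on the open ball $O$ of radius $\eta$ about $y'$. Then $s$ maps $O$
isometrically onto an interval. Over the interior of this interval, $\mu_U|_O$
and $\mu_W|_{[w,v]}$ have the same image under $s$.
\end{lemma}

\begin{proof}
Use the positive $\psi$, so that $\omega\ge0$ in both graphons. The first two
tests give $w'\preceq u'\preceq v'$ for $u'\in O$. So $\omega_U$ has positive
density on $O$ with respect to $\mu_U$. In $W$ we have $F_3=0$, and the integrand
of $F_3$ is always nonnegative. Hence for each $u'\in O$,
\begin{equation}\label{GEOD}
d(u',\zeta)=|s(u')-s(\zeta)|\qquad\text{for $\omega_U$-almost all }\zeta .
\end{equation}
By continuity $s$ is an isometry on $O$, and by completeness $s(O)$ is closed in
$I$. Taking $u'=y'$, we see that $\omega_U$-almost every $\zeta$ with height in
$I$ belongs to $O$.

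Put $f_U(b)=\int|b-s(\zeta)|\,d\omega_U$, and define $f_W$ similarly. By
\eqref{GEOD}, $F_1$ is the value of $f_U$ at $s(u')$, and $F_2$ is the value of a
primitive of $2f_U$. Suppose that $s(O)$ has a gap $(b,b')$ with
$b,b'\in s(O)$. On $[b,b']$ the function $f_U$ is affine, while $f_W$ is strictly
convex. They agree at the endpoints by $F_1$, and have the same integral by
$F_2$. This is impossible. So $s(O)$ is an interval, and $f_U=f_W$ on it.
Differentiating twice gives the assertion about the measures.
\end{proof}

\subsection{Excluding loose ends}

The next lemma is the main step. It is important that $N$ does not depend on
$y$, which may be arbitrarily close to an end of its arc.

\begin{lemma}\label{ENDS}
There is an $N$, depending only on $P$, $L$ and $\Gamma$, with the following
property. Assume that $U$ satisfies the identities of Lemma \ref{INT}(b) for
$h=h_1,h_2$ and $g=\tau^j\Gamma_h$, $j\le N$. Let $(\pi,b_0)$ be regular. Let
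$c:(y-\delta,y]\to T(U)$ preserve distances and heights, and preserve measure on
$(y-\delta,y)$. Then there are rows of height greater than $b_0$ arbitrarily
close to $y'=c(y)$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{EQP} and $P_1(b_0,0)\ne0$, the height is injective near
$y'$. So all rows near $y'$ lie in the image of $c$. Put
\[
\Xi(a,b)=q(a,b_0)\,q(b_0,b)\,\Gamma(a,b,b_0).
\]
This is a nonzero polynomial. Call $b$ {\it exceptional} if $\Xi(\cdot,b)$ is
identically zero. There are at most $\deg\Xi$ such values. Let $B$ be the set of
rows $v\succ y'$ of nonexceptional height.

\smallskip
{\it Step 1: sets concentrated near few heights.}
Suppose first that $B\ne\emptyset$. Let $v^*$ have minimum height $b^*$ in the
closure of $B$. If $b^*$ is exceptional, choose $v_i\in B$ tending to $v^*$, and
put $\kappa=1$ and $\eps_i=s(v_i)-b^*>0$. Otherwise put $v_i=v^*$, $\kappa=0$
and $\eps_i=1/i$. If $B=\emptyset$, let $b^*$ be any nonexceptional number, and
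put $\kappa=0$ and $\eps_i=1/i$.

In all cases there is a $\lambda>0$ such that
$\Xi(b_0-\lambda\eps,b^*+\kappa\eps)$ is a nonzero polynomial in $\eps$. Put
$a_i=b_0-\lambda\eps_i$ and $b_i=b^*+\kappa\eps_i$. Let $w_i$ be the row of
height $a_i$ in the image of $c$. Define
\[
\begin{array}{lll}
A_i=\{u:w_i\preceq u\preceq v_i\},& k_i(\tau)=q(a_i,\tau)q(\tau,b_i)
&\text{if }B\ne\emptyset,\\[2pt]
A_i=\{u:w_i\preceq u\},& k_i(\tau)=q(a_i,\tau)&\text{if }B=\emptyset .
\end{array}
\]
With $\Gamma_i=\Gamma(a_i,b_i,\cdot)$, the assumed identities give
\begin{equation}\label{ZERO}
\int_{A_i}\bigl(k_i\,L(\Gamma_ig)\bigr)(s(u))\,d\mu_U(u)=0
\qquad(\deg g\le N-\deg\Gamma).
\end{equation}

Every limit point $u$ of the sets $A_i$ satisfies $u\succeq y'$, and also
$u\preceq v^*$ if $B\ne\emptyset$. Unless $u$ is $y'$ or $v^*$, its height is
therefore exceptional. So the limit points other than $y'$ have their heights in
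a set $\Sigma\subset(b_0,\infty)$ with $|\Sigma|\le\deg\Xi+1$. By compactness,
for large $i$ the set $A_i$ consists of the part of the image of $c$ from $w_i$
to $y'$, and of rows with height arbitrarily close to $\Sigma$.

We will contradict \eqref{ZERO} by prescribing the order of vanishing of $g$,
and the sign of its first nonzero Taylor coefficient, at each point of
$\Sigma\cup\{b_0\}$.

\smallskip
{\it Step 2: the contribution of the arc.}
Let $g$ vanish at $b_0$ to order exactly $r-1$ if $\mu_U(\{y'\})=0$, and to order
exactly $r$ otherwise. By Lemma \ref{INT}(c) we have $r\ge1$, and \eqref{PARTS}
applies to $k_i\rho$ on $[a_i,b_0]$. The boundary term at $a_i$ vanishes because
of the factor $(\tau-a_i)^r$. The boundary term at $b_0$ and the possible atom at
$y'$ together contribute $C\,\Xi(a_i,b_i)$. Here $C$ is independent of $i$, and
$C\ne0$ since $\ell_r(b_0)\ne0$. With the right sign of $g$ at $b_0$, this
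contribution is at least a positive constant times $\eps_i^{\deg\Xi}$.

\smallskip
{\it Step 3: the other contributions.}
Write
\[
\Gamma(b_0-\lambda\eps,b^*+\kappa\eps,\tau)
=\eps^l\bigl(H(\tau)+\eps H_1(\eps,\tau)\bigr),\qquad H\ne0 .
\]
Let $\gamma\in\Sigma$, and let $g=\alpha(\tau-\gamma)^m+\cdots$ with $m\ge r$.
Expanding the coefficients of the nonzero operator $g\mapsto L(Hg)$ at $\gamma$,
we get
\[
L(Hg)=\alpha\,I(m)\,(\tau-\gamma)^{m-r+j}+\text{higher order terms}.
\]
Here $j\ge0$ and the nonzero polynomial $I$ do not depend on $g$. We have
$\deg I\le r$, and $j$ is bounded in terms of $L$ and $\deg\Gamma$. Among any
$2r+2$ consecutive integers there is an $m$ with $I(m)\ne0$ and $m-r+j$ even.
Choose such an $m$, and choose $\alpha$ with $\alpha I(m)>0$. In a fixed
neighborhood of $\gamma$ we then have, with positive constants $C_1,C_2,C_3$,
\[
L(\Gamma_ig)\ \ge\ \eps_i^l\,|\tau-\gamma|^{m-r}
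\bigl(C_1|\tau-\gamma|^j-C_2\eps_i\bigr)\ \ge\ -C_3\,\eps_i^{(m-r)/(j+1)}
\]
for large $i$. We take $m$ of bounded size with $(m-r)/(j+1)>\deg\Xi$. Since
$k_i$ is nonnegative and bounded, the rows with height near $\Sigma$ contribute
at least $-o(\eps_i^{\deg\Xi})$.

\smallskip
Hermite interpolation gives a polynomial $g$ meeting all these prescriptions,
whose degree is bounded in terms of $P$, $L$ and $\Gamma$. This defines $N$. For
this $g$ and large $i$ the integral in \eqref{ZERO} is positive, a
contradiction.
\end{proof}

\section{Forcing the graphon}\label{GLOBAL}

\subsection{Choosing the identities and the seed}

Carry out the constructions of Section \ref{ARC} for each pattern of length at
most $k_0$. The {\it listed functions} are the degree, $d(o,\cdot)$,
$d(\cdot,\cdot)$, the test functions, and the functions $G$ for $\psi=L\tau^i$,
$i\le r$. Let $F(y_1,\dots,y_m)$ be a listed function. For any $m$ patterns of
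length at most $k_0+1$, fact (D) gives a nontrivial identity
\begin{equation}\label{EQFRAME}
Q\bigl(x,D(z^1),\dots,D(z^m),F(y_1,\dots,y_m)\bigr)=0,
\end{equation}
where $y_i$ is the last point of $z^i$. Our finite set of identities consists of
\eqref{EQP}, \eqref{EQTEST}, \eqref{EQFRAME}, and those in Lemma \ref{ENDS}.

We next eliminate the frames from \eqref{EQFRAME}. In an {\it open set of frames
ending at $y$}, the pattern, $x$ and $y$ are fixed, and the other points range
over a nonempty open set. Consider the points $(x,y_1,\dots,y_m,\theta)$ for
which there are open sets of frames $z^i$ ending at $y_i$ on whose product
$Q(x,D(z^1),\dots,D(z^m),\theta)=0$. They form a semialgebraic set. It has
measure zero by Fubini's Theorem, because $Q\ne0$ and frames give local
coordinates. So these points satisfy an equation
$Q_F(x,y_1,\dots,y_m,\theta)=0$. Let $\Delta_F$ be its discriminant.

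Let $S(x)$ be the set of $y\in\Lambda$ for which $(\pi,s(y))$ fails to be regular
on some nonempty open set of frames at $x$ that see $y$ and have length at most
$k_0$. By the same argument, $\{(x,y):y\in S(x)\}$ has dimension at most $1$. If
$y\notin S(x)$, then any such frame seeing $y$ can be perturbed to make
$(\pi,s(y))$ regular.

Let $\Omega(x,\beta)$ consist of the points of $\Lambda\subset\R$ at distance more
than $\beta$ from $S(x)$ and from the ends of the arcs, and put
\[
M_F(x,\beta)=\{y\in\Omega(x,\beta)^m:\Delta_F(x,y)\ne0\}.
\]
By cell decomposition and Hardt's theorem, there is a finite set $X$ such that
each $x_0\in\Lambda\setminus X$ has a neighborhood $I_0$ and a number $\beta_0>0$
with these properties:
\begin{itemize}
\item for $x\in I_0$, Lemma \ref{FRAMES}(b) applies, and $S(x)$ is finite and
continuous in $x$;
\item the polynomials $\Delta_F$ and the discriminants of \eqref{EQFRAME} remain
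nonzero when $x\in I_0$ is fixed;
\item each family $M_F(x,\beta)$ is topologically a product over
$I_0\times(0,\beta_0]$.
\end{itemize}
Apply Lemma \ref{SEED} to get $x_0$ and the seeds $(x_n,o_n)$.

We decrease $\beta_0$ so that the following holds for large $n$.
\begin{itemize}
\item[$(*)$] If $0<\beta\le\beta_0$, then every boundary point $y$ of
$\Omega=\Omega(x_n,\beta)$ is seen by a frame $z$ at $x_n$, of length at most
$k_0$, such that $z$ and the open interval between $z_k$ and $y$ lie in $\Omega$.
\end{itemize}
Near a bent end this follows from Lemma \ref{FRAMES}(a), applied to a point just
before $y$. For each straight end, and each side of each point of $S(x_0)$, we
use one fixed frame that avoids $S(x_0)$ and ends nearby.

\subsection{Embedding the arcs}

We say that $y'\in T(U_n)$ {\it represents} $y\in\Lambda$ if there is an open set
of frames at $x_n$ ending at $y$, of length at most $k_0+1$, each of which has a
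copy ending at $y'$. If $y'_i$ represents $y_i$ for each $i$, then by
\eqref{EQFRAME}
\begin{equation}\label{ROOTS}
F_{U_n}(y'_1,\dots,y'_m)\text{ and }F_W(y_1,\dots,y_m)
\text{ are roots of }Q_F(x_n,y_1,\dots,y_m,\cdot).
\end{equation}
A map $c:\Omega(x_n,\beta)\to T(U_n)$ is an {\it embedding} if it is locally a
measure preserving isometry onto an open set, and $c(y)$ represents $y$ for all
$y$.

\begin{lemma}\label{START}
For large $n$ there are embeddings $c_n$ of $\Omega(x_n,\beta_0)$ such that
$\sup_y\|c_n(y)-y\|_1\to0$.
\end{lemma}

\begin{proof}
Let $y\in\Lambda\setminus S(x_0)$. Choose a frame $z$ at $x_0$ that sees $y$ and
has a window $w,v$ at $y$. Choose $z',w',y',v'$ in $T(U_n)$ tending to $z,w,y,v$.
By the definition of a frame, $z'$ is a copy of a frame $z^{(n)}$ at $x_n$, with
$z^{(n)}\to z$. The rows $w',y',v'$ have the same heights as points of the arc
tending to $w,y,v$. By \eqref{LIP}, \eqref{EQTEST} and (R), there is an $\eta>0$
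such that for large $n$ the tests are correct on the ball of radius $\eta$ about
$y'$.

Apply Lemma \ref{GAPS}, and recall that all rows near $y$ are limits of rows of
$U_n$. Matching heights gives a {\it chart}: a measure preserving isometry $c$
from a straight open interval $J\ni y$, independent of $n$, onto an open subset
of $T(U_n)$. It tends uniformly to the identity, and $(z',c(u))$ is a copy of
$(z^{(n)},u)$. By taking $J$ small, we ensure that this also holds on a slightly
larger interval, and after any small perturbation of $z$.

Given finitely many charts, perturb their frames so that they are jointly
generic. Then for any two of them the discriminant of \eqref{EQFRAME} for $F=d$,
evaluated at $x_0$ and the frames $(z^1,u_1)$, $(z^2,u_2)$, is a nonzero
polynomial in $u_1,u_2$. The same holds for $F=d(o,\cdot)$ and a single chart. By
(R), on any compact set avoiding the zeros of these polynomials we have, for
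large $n$,
\begin{equation}\label{CHARTS}
d(c_1(u_1),c_2(u_2))=d(u_1,u_2),\qquad d(o_n,c_1(u_1))=d(x_n,u_1).
\end{equation}
If two charts overlap, then $c_1^{-1}c_2$ is an isometry of intervals close to the
identity, and so a translation. By \eqref{CHARTS} it is the identity. Thus the
charts agree.

Now cover by finitely many charts a compact subset of $\Lambda\setminus S(x_0)$
that contains $\Omega(x_n,\beta_0)$ for large $n$. This defines $c_n$. For each of
these charts $J$, choose a frame $\bar z$ at $x_0$ that avoids $S(x_0)$ and ends
in $J$, and add a chart around each of its other points. After a small
perturbation of $\bar z$, equations \eqref{CHARTS} show that the charts map every
frame near $\bar z$ to a copy of it. Appending $u\in J$ to these frames shows that
$c_n(u)$ represents $u$.
\end{proof}

\begin{lemma}\label{TRUE}
For large $n$, every embedding $c$ of a set $\Omega(x_n,\beta)$,
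$0\le\beta\le\beta_0$, that extends $c_n$ preserves all listed functions. In
particular, it is an isometry and maps frames to copies.
\end{lemma}

\begin{proof}
We may assume that $\beta>0$. Let $F$ be a listed function. By \eqref{ROOTS} and
(R), on each component of $M_F(x_n,\beta)$ the functions $F_{U_n}\circ c$ and
$F_W$ agree everywhere or nowhere.

The product structure gives finitely many continuous sections
$y^j(x,\beta)\in M_F(x,\beta)$ that meet every component of every fiber. The sets
$M_F(x,\beta)$ shrink as $\beta$ grows, so $y^j(x_n,\beta)$ is joined to
$y^j(x_n,\beta_0)$ within $M_F(x_n,\beta)$. At the latter point $c=c_n$, and both
functions tend to the value of $F_W$ at $y^j(x_0,\beta_0)$ with seed $x_0$. By (R)
they agree there for large $n$, independently of $\beta$ and $c$. So they agree on
$M_F(x_n,\beta)$, and by continuity on $\Omega(x_n,\beta)^m$.
\end{proof}

Fix $n\ge3$ so large that all of the above holds, and put $U=U_n$.

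\begin{lemma}\label{EXTEND}
The embedding $c_n$ extends to $\Omega(x_n,0)=\Lambda\setminus S(x_n)$.
\end{lemma}

\begin{proof}
The union of a chain of embeddings is an embedding, so there is a maximal
extension $c$, defined on some $\Omega=\Omega(x_n,\beta)$. Suppose that $\beta>0$.
It suffices to extend $c$ across each of the finitely many boundary points $y$ of
$\Omega$.

Take a frame $z$ as in $(*)$, with $(\pi,b_0)$ regular, where $b_0=s(y)$. Orient
the arc so that $z_k<y$. By Lemma \ref{TRUE}, $z'=c(z)$ is a copy of $z$, and $c$
extends continuously to $y$. By Lemma \ref{ENDS} there are rows $v'\to c(y)$ with
$s(v')>b_0$. Let $v>y$ denote the point of the arc with the same height as $v'$.

Choose $w<y$ close to $y$ satisfying \eqref{CHOOSEW}. Then
$\Delta(s(w),b,\tau)\ne0$ for all distinct $b,\tau$ in a neighborhood of $b_0$.
Fix $u_0\in(w,y)$ with height in this neighborhood. We use \eqref{EQTEST} and (R)
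three times.

First, by Lemma \ref{TRUE} and continuity, $c$ preserves the test functions at
$(z,w,y,u_0)$. So if $v'$ is close enough to $c(y)$, then the tests for
$c(w),v'$ are correct at $c(u_0)$. Fix such a $v'$, for which $w,v$ is a window.
Second, let $u$ move from $u_0$ to $y$. The discriminant does not vanish on the
way, so the tests stay correct at $c(u)$, up to and including $c(y)$. Third, they
are then correct on a small ball about $c(y)$.

This ball contains heights on both sides of $b_0$. So Lemma \ref{GAPS} extends $c$
to a neighborhood of $y$, as a measure preserving isometry onto an open set that
preserves heights.

Finally, let $u$ be a new point, and let $\bar z$ be a frame near $z$ with
$z_k<\bar z_k<w$. Then $c(\bar z_k)\preceq c(w)\preceq c(u)$, and so
$d(c(\bar z_k),c(u))=s(u)-s(\bar z_k)=d(\bar z_k,u)$. Hence $(c(\bar z),c(u))$ is a
copy of $(\bar z,u)$, and $c(u)$ represents $u$.
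\end{proof}

\subsection{Proof of Theorem \ref{MAIN}}

Let $\Omega=\Lambda\setminus S(x_n)$, and let $c:\Omega\to T(U)$ be the embedding
of Lemma \ref{EXTEND}. It preserves measure and all listed functions.

We first show that $c$ preserves adjacency. Let $\xi,y\in\Omega$. Choose a frame
in $\Omega$ that sees $y$, and a window with $[w,v]\subset\Omega$. Since $F_3$ is
preserved, \eqref{GEOD} holds for all $u'\in c([w,v])$. Applying it to a countable
dense set of $u'$, we see that $\omega_U$ is carried by $c([w,v])$. So it is the
image of $\omega_W$. Since $G$ is preserved,
\[
\int_{[w,v]}\bigl(U(c(\xi),c(\zeta))-W(\xi,\zeta)\bigr)\,|u-\zeta|\,
d\omega_W(\zeta)=0\qquad(w<u<v).
\]
Differentiating twice in $u$ gives $U(c(\xi),c(\zeta))=W(\xi,\zeta)$ for almost
all $\zeta$ near $y$. As $y$ was arbitrary, this holds for almost all
$\zeta\in\Omega$.

It remains to treat $R'=T(U)\setminus c(\Omega)$, which has the same measure as
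$R$. By Lemma \ref{ROWS}(c), two rows $\xi,\eta\in\Omega$ are equal or
complementary on $R$, according to the sign of $\sigma(\xi)\sigma(\eta)$. The map
$c$ preserves their distance, and also the contribution of $\Omega$ to it. So
$c(\xi)$ and $c(\eta)$ are related in the same way on $R'$. Hence there is a
function $\sigma':R'\to\{\pm1\}$ with
\[
2U(c(\xi),u)-1=\sigma(\xi)\sigma'(u)\qquad
(\xi\in\Omega,\ \text{almost all }u\in R').
\]
Degrees are preserved, so $\int_{R'}\sigma'\,d\mu_U=\int_R\sigma\,d\mu_W$. Define
$U^0$ by $2U^0(u,u')-1=\sigma'(u)\sigma'(u')$ on $R'\times R'$, and $U^0=U$
elsewhere. Then $U^0$ is weakly isomorphic to $W$.

Since $n\ge3$, we have $t(K_3,2U-1)=t(K_3,2U^0-1)$. Triples with at most one point
in $R'$ contribute equally to the two sides. For $2U^0-1$, almost every other
triple has product $1$, which is the largest possible value. So the same is true
for $2U-1$. Taking two points in $R'$ and one in $c(\Omega)$, which has positive
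measure, we get $U=U^0$ almost everywhere. Thus $U_n$ is weakly isomorphic to $W$,
contrary to its choice. \qed

\section{Open problems and further directions}

We used the assumption on axis-parallel segments only in parts (b) and (c) of
Lemma \ref{ROWS}. Without it the space of rows may have several unrelated
components, and Lemma \ref{SEED} provides a seed in only one of them.

\begin{question}
Is the indicator function of every symmetric semialgebraic subset of $[0,1]^2$
finitely forcible?
\end{question}

In the monotone case, the forcing graphs of \cite{LSz} depend only on the degree
of $p$. Our proof is by contradiction and gives no such bound.

\begin{question}
Can the graphs forcing $\one_{p\ge0}$ be chosen to depend only on $\deg p$?
\end{question}

Finally, both Lemma \ref{INT} and the continuation argument use that the space of
rows is one-dimensional. In particular, they do not settle the question in
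\cite{LSz} about the hemisphere graphon on $S^2$.

\end{document}
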